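\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\pd{\partial}
\def\cV{\mathcal{V}}
\begin{document}

\begin{center}
{\bf\Large Renormalization and Kaluza-Klein reduction\\ to all loop orders.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Does it matter whether a higher-dimensional theory is renormalized before or after the mode expansion?
We prove that, to all loop orders and on any closed internal manifold, the two procedures differ only by a
local redefinition of the action, provided the tower is cut off smoothly. We also prove that smoothness is
necessary, and that a sharp truncation fails already in one-loop QED.
\end{abstract}

\bigskip

Compact extra dimensions offer mechanisms for symmetry breaking \cite{Hosotani} and for unification at low
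scales \cite{Dienes} which rest on radiative corrections. Such corrections can be computed from two
viewpoints. One may renormalize in the whole spacetime and expand the result in harmonics. Or one may expand
first, renormalize the Kaluza-Klein modes as ordinary lower-dimensional fields, and sum over the tower at
the end.

\'Alvarez and Faedo \cite{Alvarez,Alvarez2} compared the one-loop counterterms of both procedures for
$QED_6$ and $QED_4$ on a two-torus, and found that they disagree. The tower misses the higher derivative
operators of the first theory and the running charge of the second, and it needs scalar mass counterterms
which the higher-dimensional symmetries forbid. They concluded that the two quantum theories are inequivalent.

For free fields on a product background the divergences had been matched by Duff and Toms \cite{Duff}. On more
general backgrounds free fields show a discrepancy, the dimensional-reduction anomaly of Frolov, Sutton and
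Zelnikov \cite{Frolov,Cognola}. The sensitivity of one-loop results to a truncation of the tower has been much
discussed \cite{Ghilencea,Contino,Asai}. Bauman and Dienes \cite{Bauman} built one-loop regulators for a
circle which treat the sum and the integral together. They argued that, when the two are regulated separately,
the artifacts cannot in general be told apart from true effects of the compactification. Results valid at all
orders exist for the higher-dimensional viewpoint by itself \cite{Kopper,Costello,Dang}, but we know of none
that compares the two.

The purpose of this paper is to make that comparison for arbitrary interactions, at every loop order, and for
curved as well as flat internal spaces. With a smooth cutoff on the tower, the whole difference, finite parts
included, is a local redefinition of the higher-dimensional action which does not depend on the global
geometry. This is statement I below, and the mismatch of \cite{Alvarez} is its one-loop logarithm.
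Statements II and III show that without smoothness there is an inequivalence which no local counterterm repairs.

\medskip

Let the Euclidean spacetime be $\RR^d\times K$, with coordinates $(x,y)$. Here $K$ is a compact Riemannian
manifold without boundary, of dimension $n$, and $D=d+n$. The fields, bosonic or fermionic, take values in a
Hermitian vector bundle over $K$, and their propagators are
\be
P\,\Delta^{-1},\qquad \Delta=-\pd_x^2+H .
\ee
The numerator $P$ is a differential operator with coefficients independent of $x$. The operator $H$ is
self-adjoint and of Laplace type on $K$, and its eigenvalues $M^2$ are the squared masses of the
tower.\footnote{Warping is allowed. A scalar in the metric $a(y)^2dx^2+ds_K^2$ has
$H=-a^{2-d}\nabla\cdot a^d\nabla+a^2m^2$, which is self-adjoint for the measure $a^{d-2}d{\rm vol}_K$.}
We assume $H>0$, so that massless modes are given an infrared mass.

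A functional is {\it local} if it is the integral over $\RR^d\times K$ of a polynomial in the fields and their
derivatives, with smooth coefficients independent of $x$. The interaction $S$ is a formal series in $\hbar$
and some couplings, with local coefficients, which vanishes at zero coupling. It need not be renormalizable.
We call a local functional {\it universal} if its coefficients at $y$ depend on the metrics, $H$, $P$ and the
vertices only through finitely many of their derivatives at $y$. On a flat torus, a universal Lagrangian is
independent of the radii and of the twists in the boundary conditions.

A subgraph $\gamma\subset G$ will mean any set of internal lines of $G$, together with all the vertices, and
$G/\gamma$ is obtained by shrinking each component of $\gamma$ to a point. Let $a$ and $b$ assign functionals
to connected graphs, multilinearly in the vertices, and let those of $b$ be local. We write
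\be\label{conv}
(a*b)_G=\sum_{\gamma\subset G}a_{G/\gamma}[b_\gamma],
\ee
where each shrunk component carries the vertex that $b$ assigns to it. On a graph without lines every such
rule returns the vertex itself. The product is associative, since both bracketings are sums over pairs
$\gamma'\subset\gamma\subset G$. After summation over connected graphs, with the usual signs, symmetry
factors and powers of $\hbar$, the rules $a$ and $b$ become maps on interactions and $a*b$ becomes their
composition. This is the standard counting which turns subtractions into a counterterm action
\cite{Collins,Connes}.

We regularize analytically \cite{Speer}, replacing $\Delta^{-1}$ on each line by
\be\label{reg}
\int_0^\infty d\alpha\,(\mu^2\alpha)^z e^{-\alpha\Delta}.
\ee
From the {\it higher-dimensional viewpoint}, this gives an amplitude $A_G(z)$ for large ${\rm Re}\,z$. The
minimal counterterms $C_G$ are the pure poles fixed recursively by asking $A*C$ to be regular at $z=0$. That
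$A$ is meromorphic and $C$ local will come out of our proof. The sum of $(A*C)_G$ at $z=0$ over connected
graphs is the functional $W[S]$ which generates the renormalized connected Green functions, with the external
propagators removed.

From the {\it viewpoint of the tower}, each internal line is expanded in modes, and a mode of mass $M$ receives
a weight
\be
\chi(M^2/\Lambda^2),
\ee
where $\chi$ has compact support and equals one near the origin. What is left is a $d$-dimensional theory with
finitely many propagating fields. We renormalize it by the ordinary flat space theorem, in the following form
\cite{Speer,Collins,Smirnov}. Consider Feynman integrals in $\RR^d$ with polynomial numerators and positive
masses, regularized as in (\ref{reg}). Each connected graph has a counterterm such that, summing over all
$\eta\subset G$ the integral with the components of $\eta$ replaced by their counterterms, one obtains a function
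regular at $z=0$. The counterterm is linear in the numerator and vanishes on trees with at least one line. It is a
polynomial in $1/z$, in the external momenta and in the squared masses of the lines, and its degree in momenta
and masses is at most the superficial degree of divergence.

Any counterterms with these properties may be used. This covers minimal subtraction and the mass independent
schemes that differ from it by finite polynomials. We call $T_G(z)$ the subtracted amplitude summed over the
weighted modes, and $W_\Lambda[S]$ the sum of $T_G(0)$ over connected graphs. No higher-dimensional
counterterm enters its definition.

\medskip\noindent
{\bf I.} {\it Let $\chi$ be smooth. There is a redefinition $Z_\Lambda(S)=S+O(\hbar)$ such that, at every order
in $\hbar$ and in the couplings,
\be\label{main}
W_\Lambda[S]\sim W[Z_\Lambda(S)]\qquad(\Lambda\to\infty).
\ee
At each order $Z_\Lambda(S)$ is a series in decreasing integer powers of $\Lambda$. Each power multiplies a
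polynomial in $\log(\Lambda/\mu)$ whose coefficients are universal local functionals. The expansion
(\ref{main}) is asymptotic to all orders in $1/\Lambda$, for arbitrary external momenta and modes.

Moreover, for every $N\geq0$ there is an action $S_\Lambda=S+O(\hbar)$, which differs from $S$ by finitely many
universal local terms at each order, such that}
\be\label{inverse}
W_\Lambda[S_\Lambda]=W[S]+o(\Lambda^{-N}).
\ee

It is easy to see why this should be expected. The two procedures differ only on lines that carry a large
momentum, and such lines ought to be short. The difficulty is that the $d$-dimensional counterterms are not
local on $K$, and that at higher loops they overlap with divergent mode sums in every possible way.

The proof takes five steps. It uses Hepp sectors \cite{Hepp} and one exponent per line \cite{Speer}, tools which
were carried over to manifolds by Dang and Zhang \cite{Dang} (see also \cite{Bilal}). The factorization in the
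fourth step is a version of the expansion by subgraphs \cite{Smirnov}, and the last step is a Birkhoff
decomposition as in \cite{Connes}. Describing cutoff effects by a local action is Symanzik's idea \cite{Symanzik}.

Put $\mu=1$ and $\tau=\Lambda^{-2}<1$. Every vertex and every $P$ is a finite sum of products of a polynomial in
the $d$-momenta and a differential operator on $K$. Fix one such product for each of them, a subgraph $\eta$, and
one monomial of its counterterms, leaving aside the power of $1/z$. We call the lines of $\eta$ {\it frozen} and
the others {\it live}, and give each live line its own exponent $z_e$. After the sum over modes, a live line of
$d$-momentum $k$ carries
\be\label{line}
\int_0^\infty d\alpha\;\alpha^{z_e}\,e^{-\alpha k^2}\,\chi(\tau H)e^{-\alpha H}.
\ee
A frozen line carries $\chi(\tau H)$ times a power of $H$, which we count as derivatives. At fixed $\alpha$'s
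the integrand is therefore a product of two factors. One is a Gaussian integral over the loop momenta of $G/\eta$,
with a polynomial numerator. The other is an integral over the positions in $K$ of all the vertices of $G$, in
which frozen lines have $\alpha=0$.

Call the resulting amplitude $I_G(z,\tau)$. We allow $G$ to be disconnected, with the external momenta $p$
conserved in each component. We also let the $y$-dependence of the legs be an arbitrary smooth section $F$ over
a product of copies of $K$. A bound will be called {\it tame} if its constant is
$O\big((1+|p|)^\nu\|F\|_{C^\nu}\big)$ for some $\nu$, locally uniformly in $z$.

\medskip

{\it The first step is to describe a single line.} With $h=(\alpha+\tau)^{1/2}$ and $s=\tau/h^2$,
\be
\chi(\tau H)e^{-\alpha H}=\varphi_s(h^2H),\qquad \varphi_s(\lambda)=\chi(s\lambda)e^{-(1-s)\lambda}.
\ee
The $\varphi_s$ form a smooth family of Schwartz functions on $[0,\infty)$ for $0\leq s\leq1$. This is where
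the smoothness of $\chi$ enters. We claim that, in local coordinates, the kernel of this operator is
\be\label{kernel}
h^{-n}\kappa\Big(h,s,y;\frac{y'-y}{h}\Big)+\varrho(h,s,y,y'),
\ee
with the first term supported in as small a neighbourhood of the diagonal as we wish. The function
$\kappa(h,s,y;w)$ is smooth down to $h=0$, all its derivatives decrease rapidly in $w$, and its Taylor
coefficients at $h=0$ are universal. The remainder $\varrho$ is smooth and vanishes to infinite order at $h=0$.

This is the semiclassical functional calculus, and it follows from finite propagation speed, as in
\cite{Cheeger}. Write $\varphi_s(\lambda^2)=\int dt\,\psi_s(t)\cos t\lambda$, with $\psi_s$ Schwartz. Insert
$1=\theta(ht)+(1-\theta(ht))$, where $\theta$ is a smooth bump of small support, equal to one near zero. The
second piece is a Schwartz function of $\sqrt H$ whose seminorms are $O(h^\infty)$, together with those of its
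derivatives in $h$ and $s$. It gives $\varrho$.

For the first piece, note that in the variable $w=(y'-y)/t$ the operator $t^2H$ has coefficients which are smooth
in $(t,y)$ through $t=0$, where it becomes a flat Laplacian. The kernel of $\cos t\sqrt H$ is $|t|^{-n}u(t,y;w)$,
where $u$ solves at unit time the wave equation of this rescaled operator with a delta function as initial value.
Hence $u$ is a smooth family of distributions supported in a fixed ball, with universal Taylor coefficients
at $t=0$. Taking Fourier transforms in $w$,
\be\label{ft}
\hat\kappa(h,s,y;\xi)=\int dt\;\psi_s(t)\,\theta(ht)\,\hat u(ht,y;t\xi).
\ee
Thus any derivative of $\kappa$ in $(h,s,y)$, times any power of $w$, is bounded in a Sobolev space whose
negative order depends only on the number of derivatives. Applying $h^2H$ replaces $\psi_s\theta$ by
$-\pd_t^2(\psi_s\theta)$ in (\ref{ft}), so the same bounds hold for $(h^2H)^j\kappa$ for every $j$. The operator
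$h^2H$ is uniformly elliptic in $w$. Elliptic estimates, with an induction on the number of derivatives in
$(h,s,y)$, then give bounds in all weighted Sobolev spaces. This proves the claim.

\medskip

{\it The second step is to resolve the singularities of a graph.} Suppose for now that all $\alpha_e\leq1$.
Order the live $\alpha_e$ {\it together with} $\tau$ as $\rho_1\leq\dots\leq\rho_r$, and in each such sector put
\be
\rho_i=(t_it_{i+1}\cdots t_r)^2,\qquad 0\leq t_i\leq1 .
\ee
We claim that the integrand, without the factors $\alpha_e^{z_e}$, is a product of integer powers of the $t_i$
and a function $f(t)$ which is smooth on the closed cube, with tame bounds on each derivative. If $G$ is
connected, the Taylor coefficients of $f$ at $t_r=0$ are universal local functionals.

In the Gaussian factor, choose a spanning forest of $G/\eta$ by adding lines in order of increasing $\alpha$.
Take as loop momenta those of the other lines, and rescale them as $k_e=l_e/\sqrt{\alpha_e}$. For a line $b$ of
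the forest,
\be
\sqrt{\alpha_b}\,k_b=\sqrt{\alpha_b}\,p_b+\sum_e\pm\sqrt{\alpha_b/\alpha_e}\;l_e ,
\ee
where $p_b$ is a sum of external momenta and $e$ runs over the lines whose loop passes through $b$. These lines
come after $b$ in the ordering, so the right hand side is polynomial in $t$. The factor $\exp(-\sum l_e^2)$
allows us to differentiate under the integral, with bounds polynomial in $p$. Since $p$ enters the exponent only
through $t_rp$, the Taylor coefficients at $t_r=0$ are polynomials in $p$.

In the factor on $K$, each $h_e$ is the monomial $\max(\alpha_e,\tau)^{1/2}$ times a smooth positive function
of $t$, and each $s_e$ is smooth. Insert (\ref{kernel}) on every line. A derivative acting on the first term
gives $h_e^{-1}$ times a term of the same kind. The factors $\varrho$ are smooth and can be absorbed in $F$.
Each component of the graph formed by the other lines lies in one chart, once a partition of unity is applied to
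the position $y_0$ of one of its vertices.

In each of these components choose a spanning tree by adding lines in order of increasing $\alpha$, frozen lines
first. Write the displacement along a tree line $b$ as $h_bw_b$. Every vertex then sits at
$y_0+\sum\pm h_bw_b$, and the last argument of $\kappa$ on a line $e$ outside the tree is
$\sum\pm(h_b/h_e)w_b$. The ratios that occur are smooth in $t$, again because $b$ precedes $e$. The tree lines
decrease rapidly in all the $w_b$, while the derivatives of the other factors grow at most polynomially. So the
integral is a product of integer powers of the $h_e$ and a smooth function of $t$, with tame bounds.

Finally, every $h_e$ contains the factor $t_r$. Terms with a factor $\varrho$ thus vanish to infinite order at
$t_r=0$. In the remaining term all the vertices of a connected graph collapse to $y_0$ at $t_r=0$. A Taylor
coefficient in $t_r$ is then an integral over $y_0$ of finitely many derivatives of $F$ on the diagonal, with
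universal coefficients. This proves the claim.

\medskip

{\it The third step is the expansion for small $\tau$.} Let $z(\gamma)$ be the sum of the $z_e$ over the live
lines of $\gamma$. We claim that
\be\label{exp}
I_G(z,\tau)\sim\sum_{\eta\subset\gamma\subset G}\ \sum_{j\geq j_0}\tau^{z(\gamma)+j/2}\,I_{G,\gamma,j}(z),
\ee
with $j$ an integer. Both $I_G$ and the coefficients are meromorphic, with poles only where the sum of a nonempty
set of the $z_e$ lies in $\frac12\ZZ$. Away from these hyperplanes, coefficients and remainders obey tame bounds.
For connected $G$, the {\it top coefficients} $I_{G,G,j}$ are universal local functionals.

Take a sector in which $\tau=\rho_c$. Let $\gamma_i$ consist of $\eta$ and the live lines whose parameters are
among $\rho_1,\dots,\rho_i$. By the second step the sector contributes a constant times
\be\label{sector}
\int_{[0,1]^r}\prod_i\frac{dt_i}{t_i}\,t_i^{a_i}\;f(t)\;\delta\Big(\log\frac{t_c\cdots t_r}{\epsilon}\Big),
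\qquad \epsilon=\sqrt\tau,\quad a_i\in2z(\gamma_i)+\ZZ .
\ee
The integrals over $t_i$ with $i<c$ are continued in $z$ by Taylor subtraction at $t_i=0$. They have poles of the
stated kind and leave a smooth function of $t_c,\dots,t_r$.

Expand that function to order $N$ in each of its variables. In each resulting term, the variables of some set
$J$ appear as monomials. The others appear as $\prod t_i^N$ times a smooth function of those others alone. Let $v$
be the product of the variables outside $J$, and let $b_i\in a_i+\ZZ$ be the total exponents of those in $J$.
If $J$ is not empty, the integral over its variables vanishes for $v<\epsilon$, and for $v>\epsilon$ it equals
\be\label{explicit}
\sum_{i\in J}\Big(\frac{\epsilon}{v}\Big)^{b_i}\prod_{l\in J,\;l\neq i}\frac1{b_l-b_i},
\ee
as one sees by partial fractions on its Mellin transform. The $\gamma_i$ increase strictly for $i\geq c$, so
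these denominators also give poles of the stated kind.

The rest of the integrand is $O(v^{N-a})$, with $a=\max|{\rm Re}\,a_i|$. If ${\rm Re}\,b_i\geq N-a-1$, the
corresponding term of (\ref{explicit}) contributes $O(\epsilon^{N-a-1})$. Otherwise the condition $v>\epsilon$ can
be dropped with an error of that order, which leaves a pure power $\epsilon^{b_i}$. The term with $J$ empty is
$O(\epsilon^{N-a-1})$ as well. Since $N$ is arbitrary, this gives (\ref{exp}) for the sector. Among the
indices $i\geq c$, only $i=r$ has $\gamma_i=G$, and its powers arise only when $r\in J$. The top coefficients
therefore involve $f$ only through its Taylor coefficients at $t_r=0$, and so they are local and universal.

To remove the restriction $\alpha_e\leq1$ we use the following remark. Suppose that a subgraph has been expanded
to a given order with tame bounds. Let us join its legs by further lines whose kernels are $O((1+|k|)^{-N'})$ in
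$C^{N'}(K\times K)$, and which differ in that norm from their value at $\chi=1$ by $O(\tau^{N'}(1+|k|)^{-N'})$.
We call such lines {\it soft}. If $N'$ is large enough, they can be included in $F$ and the new loop integrals
converge absolutely. The expansion may then be integrated term by term, with $\chi=1$ on the soft lines.

The part $\alpha>1$ of (\ref{line}) is entire in $z_e$ and soft for every $N'$, because $\chi(\tau H)-1$
only involves eigenvalues of order $1/\tau$ or larger. Splitting every live line at $\alpha=1$ thus proves
(\ref{exp}). Terms containing a soft line do not contribute to the top coefficients, since its $z_e$ is missing
from their exponents.

\medskip

{\it The fourth step identifies the other coefficients.} We claim that
\be\label{fact}
I_{G,\gamma,j}=A_{G/\gamma}[I_{\gamma,\gamma,j}],
\ee
where $A$ is the amplitude without any cutoff on the tower, and with one exponent per line.

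Fix $j$ and generic exponents on the lines of $\gamma$, and expand $I_\gamma$ beyond the order
$\tau^{z(\gamma)+j/2}$. Then take ${\rm Re}\,z_e$ very large on the lines outside $\gamma$. Their kernels
$\Gamma(1+z_e)\chi(\tau H)(k^2+H)^{-1-z_e}$ become soft with $N'$ as large as we please, because the number of
eigenfunctions of $H$ and their $C^{N'}$ norms grow only polynomially with the eigenvalue. The remark above gives
a second expansion of $I_G$, in which $\tau^{z(\gamma)+j/2}$ multiplies the right hand side of (\ref{fact}).
For generic $z$ all the exponents in (\ref{exp}) are different, so the two coefficients agree.

The case $\gamma=\eta=\emptyset$, $j=0$ shows that $A_G$ is itself one of the coefficients in (\ref{exp}). It is
therefore meromorphic. It is also continuous in the coefficients of the vertices, which enter in the same way
as $F$. Both sides of (\ref{fact}) are then meromorphic, and the identity holds for all $z$. If $\gamma$ is
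disconnected, $I_\gamma$ is the product of the amplitudes of its components, so its series of top terms is the
product of theirs.

\medskip

{\it The last step is to remove the regulator.} Set all $z_e=z$ and restore the powers of $1/z$ in the
$d$-dimensional counterterms. For connected $G$, let $B_G$ be the series of top terms
$\sum_j\tau^{z(G)+j/2}I_{G,G,j}$, summed over $\eta$ and over the other choices made above. Equations
(\ref{exp}) and (\ref{fact}) say that
\be\label{TAB}
T_G(z)\sim(A*B)_G ,
\ee
uniformly on a small circle around $z=0$. The left hand side is holomorphic inside the circle. Integrate both
sides against $z^l$, with $l\geq-1$. Each power $\tau^{j/2}$ then multiplies a polynomial in $\log\tau$, and
expansions in such functions are unique. It follows that $A*B$ has no pole at $z=0$, at any order in $\tau$,
and that (\ref{TAB}) holds at $z=0$.

We now define $C_G$ and $Z_G$, by induction on the number of lines, as the polar and the regular parts at $z=0$ of
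\be\label{birk}
C_G+Z_G=B_G-\sum_{\emptyset\neq\gamma\neq G}C_{G/\gamma}[Z_\gamma].
\ee
They are local and universal, and $B=C*Z$. We have to show that this $C$ is the minimal higher-dimensional
counterterm. Suppose that, for graphs with fewer lines, $C$ is independent of $\tau$ and $A*C$ is regular. By
associativity,
\be
(A*B)_G=(A*C)_G+\sum_{\gamma\neq\emptyset}(A*C)_{G/\gamma}[Z_\gamma].
\ee
The left hand side and the sum are regular, and hence so is $(A*C)_G$. Therefore $C_G$ is minus the polar part of
$\sum_{\gamma\neq G}A_{G/\gamma}[C_\gamma]$. This is independent of $\tau$, and it is the recursion of minimal
subtraction, so the induction closes. We have obtained
\be
T\sim(A*C)*Z\qquad{\rm at}\ z=0 ,
\ee
and the sum over graphs gives (\ref{main}).

In a tree every line acts on a smooth section, on which $\chi(\tau H)-1=O(\tau^\infty)$. Thus $B$ vanishes on
trees with at least one line, and by (\ref{birk}) so does $Z$. This shows that $Z_\Lambda(S)=S+O(\hbar)$.

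To construct $S_\Lambda$, start from $S$ and proceed by induction on the power of $\hbar$. At order $\hbar^l$,
subtract the terms of $Z_\Lambda(S_\Lambda)-S$ of that order which carry a power $\Lambda^j$ with $j\geq-N$.
There are finitely many at each order in the couplings. Because trees do not contribute to $Z$, the subtraction
has no other effect up to order $\hbar^l$. By multilinearity (\ref{main}) applies to $S_\Lambda$, and it gives
(\ref{inverse}). This completes the proof of I.

\medskip

Notice that (\ref{birk}) constructs all the higher-dimensional counterterms out of the tower. Notice also that
$S_\Lambda$ is in general neither gauge invariant nor $D$-dimensionally Lorentz invariant, since it has to
compensate for a weight which is neither. The limit in (\ref{inverse}) nevertheless obeys every Ward identity
that $W[S]$ does. Any finite terms needed to enforce those identities in the scheme (\ref{reg}) may be included
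in $S$.

We can now locate the mismatch of \cite{Alvarez}. Take an irreducible one-loop graph with $E$ lines, and use
minimal subtraction on both sides. Let $c_D/z$ be its higher-dimensional counterterm, and $c_d/z$ its
$d$-dimensional one, summed over the weighted tower and expanded for large $\Lambda$. Then
$B_G=\tau^{Ez}b(z)+c_d/z$, where $b$ is a series in $\tau^{1/2}$. By (\ref{birk}) the polar part of $B_G$ is
$c_D/z$, so $b$ has a simple pole with residue $c_D-c_d$, and
\be\label{mismatch}
Z_G=E\,(c_d-c_D)\log\frac{\Lambda^2}{\mu^2}+\hbox{terms without logarithms}.
\ee
The two counterterms need not agree. Their difference is a logarithmic divergence of the sum over modes.

Let us see this in $QED_6$ on a two-torus of area $\cV$, with charge $e$ and fermion mass $m$. We only need
fermion loops, so the infrared mass of the photon plays no role. The modes have internal momenta $q$ and
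$M^2=q^2+m^2$. Put $\Omega=m^2+\xi(1-\xi)p^2$. In the four-dimensional $\overline{MS}$ scheme, the vacuum
polarization of the photon zero mode is
\be
\Pi=\frac{e^2}{\pi^2\cV}\sum_q\chi^2(M^2/\Lambda^2)\int_0^1d\xi\;\xi(1-\xi)\log\frac{\mu^2}{q^2+\Omega}.
\ee
The familiar Poisson resummation turns this into a sum over the periods $\ell$ of the torus. For $\ell\neq0$
the weight can be replaced by one up to $O(\Lambda^{-\infty})$. For $\ell=0$ we integrate by parts in $M^2$.
With $c_\chi=-\int_0^\infty dv\,(\chi^2)'(v)\log v$, the result is
\begin{align}
\Pi={}&\frac{e^2}{4\pi^3}\int_0^1d\xi\;\xi(1-\xi)\Big[\Omega\log\frac{\Omega}{\mu^2}-\Omega
+4\sum_{\ell\neq0}\frac{\sqrt\Omega}{|\ell|}K_1(\sqrt\Omega\,|\ell|)\Big]\nonumber\\
&+\frac{e^2\Lambda^2}{24\pi^3}\int_0^\infty dv\,\chi^2(v)\log\frac{\mu^2}{\Lambda^2v}
-\frac{e^2p^2}{120\pi^3}\Big(\log\frac{\Lambda^2}{\mu^2}+c_\chi\Big)+O(\Lambda^{-2}).
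\end{align}
The first line is the renormalized six-dimensional answer. The second is local and independent of the torus.
Its first term is the sum of infinitely many equal $\beta$-functions noticed in \cite{Alvarez}. Its second
term is the operator $(\pd_MF^{MN})^2$, which seemed to be absent from the tower.

For $QED_4$ on the same torus each two-dimensional mode gives a finite polarization, and
\begin{align}
\Pi={}&\frac{2e^2}{\pi\cV}\sum_q\chi^2(M^2/\Lambda^2)\int_0^1d\xi\,\frac{\xi(1-\xi)}{q^2+\Omega}\nonumber\\
={}&\frac{e^2}{2\pi^2}\int_0^1d\xi\;\xi(1-\xi)\Big[\log\frac{\mu^2}{\Omega}
+2\sum_{\ell\neq0}K_0(\sqrt\Omega\,|\ell|)\Big]\nonumber\\
&+\frac{e^2}{12\pi^2}\Big(\log\frac{\Lambda^2}{\mu^2}+c_\chi\Big)+O(\Lambda^{-2}).
\end{align}
The last logarithm reproduces $\beta=e^3/12\pi^2$.

In both theories the scalar zero modes $A_a$ get the mass matrix $(e^2/\cV)\sum_q\chi^2\,\pd_a\pd_bU$, where
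$U(q)$ is the renormalized vacuum energy of one mode. Its $\ell=0$ term is
$-e^2(2\pi)^{-2}\int d^2q\;\pd_a(\chi^2)\,\pd_bU$. This comes entirely from the edge of the tower, is independent
of the torus, and belongs to $Z_\Lambda$. The other terms converge to the finite mass of a Wilson line
\cite{Hosotani}, which the higher-dimensional theory has too.

\medskip

Things are very different if the tower is simply truncated. Sharp cutoffs are known to produce non-analytic
momentum dependence in flow equations \cite{Morris}, and here such a term comes with a divergent coefficient.
In what follows a local counterterm is of order $\hbar$ and has a number of derivatives bounded independently of
$\Lambda$. Its coefficients may depend in any way on $\Lambda$, on $\mu$ and even on the radii.

\medskip\noindent
{\bf II.} {\it Put $QED_6$ or $QED_4$ on a square two-torus of radius $R$, and keep the modes with
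$|q|\leq N/R$ with unit weight. No local counterterm keeps the one-loop photon self-energy bounded for every
external mode as $N\to\infty$.}

\medskip

Let the external mode be $Q=(j/R,0)$ and put $q'=q+Q$. We subtract the self-energies of the two internal
components of the photon, along the first and the second circle. The terms proportional to $\delta_{ab}$ in the
Dirac trace cancel, leaving
\be\label{diff}
\frac{2^{1+D/2}e^2}{4\pi^2R^2}\sum_{|q|,|q'|\leq N/R}(q_1q_1'-q_2^2)
\int\frac{d^dk}{(2\pi)^d}\frac1{(k^2+M^2)((k+p)^2+M'^2)} .
\ee
Let $X(j)$ be the derivative of (\ref{diff}) with respect to $p^2$ at $p=0$ if $d=4$, and its value at $p=0$ if
$d=2$. The momentum integral then converges, so $X$ is independent of the $d$-dimensional scheme. In the two
cases the integral equals, respectively,
\be
-\frac1{16\pi^2}\int_0^1\frac{\xi(1-\xi)\,d\xi}{\xi M^2+(1-\xi)M'^2},\qquad
\frac1{4\pi}\int_0^1\frac{d\xi}{\xi M^2+(1-\xi)M'^2}.
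\ee
Put $u=Rq_1+j/2$ and $v=Rq_2$. In units of $R^{-2}$ the numerator in (\ref{diff}) is $u^2-v^2-j^2/4$, and the
denominator above is $u^2+v^2+(1-2\xi)ju$ plus a constant. At first order the term odd in $1-2\xi$ integrates to
zero. Hence, for fixed $j$,
\be
X(j)=\frac{\lambda_de^2}{4\pi^2R^2}\sum f(u,v)+O(\log N),\qquad f=\frac{u^2-v^2}{1+u^2+v^2},
\ee
with $\lambda_4=-1/6\pi^2$ and $\lambda_2=2/\pi$. The error is a sum of terms $O((1+u^2+v^2)^{-1})$.

In the row labelled by $v$, let $a_v$ be the integer part of $\sqrt{N^2-v^2}$. Then $u$ runs in unit steps over
$|u|\leq a_v-|j|/2$. The number of rows with $a_v<|j|$ stays bounded, and they contribute $O(1)$. In the other
rows the midpoint rule replaces the sum by an integral over $|u|\leq a_v+(1-|j|)/2$. The total error is
$O(\log N)$, because $\pd_u^2f=O((1+u^2+v^2)^{-1})$. Compared with $j=0$, each of these integrals loses
$|j|f(a_v,v)+O(1/N)$. Since $f(a_v,v)=1-2v^2/N^2+O(1/N)$, the total loss is $\frac23N|j|+O(1)$. With
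$\Lambda\simeq N/R$ we find
\be\label{nonlocal}
X(j)-X(0)=e^2\Lambda\,|Q|\times
\begin{cases}\ \ \dfrac1{36\pi^4}&(QED_6)\\[3mm] -\dfrac1{3\pi^3}&(QED_4)\end{cases}
\quad+\ O(\log\Lambda).
\ee
A local counterterm adds to $X$ a polynomial in $j$, of degree less than some $r\geq2$. The $r$-th difference over
$j=-1,0,\dots,r-1$ annihilates that polynomial, whereas on $|j|$ it gives $\pm2$. This combination of
self-energies thus diverges linearly whatever the counterterm, which proves II.

One might hope that a weight with a few continuous derivatives would be enough. It is not, if all interactions
are to be covered.

\medskip\noindent
{\bf III.} {\it Let $\chi$ be piecewise continuous, of compact support and equal to one near the origin. Use
minimal subtraction for the tower on $\RR^4\times S^1$. Suppose that, for every scalar theory and for two values
of $\mu$, local counterterms keep the one-loop two-point functions bounded as $\Lambda\to\infty$. Then $\chi$
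is smooth.}

\medskip

Take a circle of unit radius, a periodic massive scalar $\sigma$, and an antiperiodic scalar $\phi$ with
$H=-\pd_y^2$, so that $q\in\ZZ+\frac12$. Let the interaction be $\sigma(\pd_y^N\phi)^2$, with $N\geq1$. The
four-dimensional bubble depends on $\mu$ only through an additive constant times $\log\mu$. Put $h=1/\Lambda$ and
$g(t)=t^{2N}\chi(t^2)$. The difference between the self-energies of $\sigma$ at the two values of $\mu$ is then a
nonzero constant times
\be
Y(Q)=h^{-4N}\sum_qg(hq)\,g(hq+hQ).
\ee
By hypothesis, $Y$ is a polynomial in $Q$ of bounded degree, plus a term which is bounded as $h\to0$ for each
integer $Q$. Choose $r\geq2N$ with $2r$ larger than that degree. Let $\nabla_h$ be the forward difference of
step $h$. The central difference of order $2r$ of $Y$ at $Q=0$ is
$(-1)^rh^{-4N}\sum_q|\nabla_h^rg(hq)|^2$, and it must be bounded. Therefore
\be\label{ar}
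\omega_r(h)=O(h^{2N}),\qquad{\rm where}\quad\omega_k(h)=\sup_q|\nabla_h^kg(hq)| .
\ee
We lower the order of the difference by Marchaud's argument \cite{DeVore}. The grid of step $3h$ is contained in
the grid of step $h$, and every point of the latter is at most one step away from it. Moreover
$\nabla_{3h}^k-3^k\nabla_h^k$ is $\nabla_h^{k+1}$ times a polynomial in $\nabla_h$. Hence
\be
\omega_k(h)\leq3^{-k}\omega_k(3h)+{\rm const}\cdot\omega_{k+1}(h).
\ee
Iterate this until the step is of order one. If $\omega_{k+1}=O(h^\nu)$ with $\nu\neq k$, the geometric sum gives
$\omega_k=O(h^{\min(k,\nu)})$. Starting from (\ref{ar}) with $\nu=2N-\frac12$, we obtain $\omega_k=O(h^k)$ for all
$k\leq2N-1$.

The bound on $\omega_1$ excludes discontinuities of $g$, since any nonzero point belongs to arbitrarily fine
grids. Summing by parts against a test function and letting $h\to0$, we see that the distributional derivative
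of $g$ of order $2N-1$ is bounded. Thus $\chi$ is of class $C^{2N-2}$. As $N$ is arbitrary, III follows.

\medskip

Taken together, I and III say that the tower reproduces the higher-dimensional theory up to local terms, for all
interactions, loop orders and renormalization scales, if and only if its weight is smooth. These are statements
about Euclidean perturbation theory with an infrared mass. They do not cover boundaries or orbifold fixed points,
and they include $x$-dependent backgrounds only as external legs. Within that range one may expand first and
renormalize afterwards. The price is a set of counterterms which are local in the whole spacetime and have the
same form for every compactification. The disagreement found in \cite{Alvarez} is, by (\ref{mismatch}), one of
those terms, while the divergence (\ref{nonlocal}) of a sharply truncated tower is not.

\end{document}
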